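\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stability in codimension one at level three]{A short proof of stability in the codimension-one cohomology of level three congruence subgroups}
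\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miller--Nagpal--Patzt that the codimension-one cohomology of the level three congruence subgroup of $\SL_n(\Z)$ has generation degree at most $4$. Our argument is an induction on $n$ starting from Bykovskii's presentation of the Steinberg module, and it needs neither Koszulness nor spectral sequences. It also gives the optimal generation degree, which is $2$: the cohomology is generated under $\GL_n(\F_3)$ by one explicit class.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to give an elementary proof of a representation stability theorem of Miller--Nagpal--Patzt \cite{MNP} for the high-dimensional cohomology of congruence subgroups. The proof yields a sharp form of their theorem (Theorem~\ref{thm:main}) and a better bound on dimensions (Corollary~\ref{cor:dim}).

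\subsection{Cohomology of congruence subgroups}

Write $\Gamma_n=\Gamma_n(3)$ for the group of matrices in $\SL_n(\Z)$ that are congruent to the identity modulo $3$. Fix a commutative ring $\bk$, and let $\St_n$ be the Steinberg module of $\SL_n(\Q)$ with coefficients in $\bk$. Since $\Gamma_n$ is torsion-free, Borel--Serre duality \cite{BS} gives isomorphisms
\begin{equation}\label{eq:duality}
\rH^{\binom n2-i}(\Gamma_n;\bk)\cong \rH_i(\Gamma_n;\St_n).
\end{equation}
This group is called the {\bf codimension-$i$ cohomology} of $\Gamma_n$. Lee--Szczarba \cite{LS} showed that in codimension zero it is the Steinberg module of $\SL_n(\F_3)$. In particular it grows with $n$. Church--Farb--Putman \cite{CFP} nevertheless expected the high-dimensional cohomology of congruence subgroups to stabilize in some sense.

Miller--Nagpal--Patzt confirmed this in codimension one at level three. The right side of \eqref{eq:duality} carries an action of $\GL_n(\F_3)$ and a stabilization map from rank $n$ to rank $n+1$; we recall both in \S\ref{subsec:mod3}. A sequence $\{M_n\}$ with this structure has {\bf generation degree} $\le d$ if, for every $n\ge d$, the $\GL_{n+1}(\F_3)$-translates of the image of $M_n$ span $M_{n+1}$. Their main theorem \cite[Theorem~1.1]{MNP} says that the codimension-one cohomology has generation degree $\le 4$. It is the case $d=4$, $\bk=\Z$ of the following result.

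\begin{theorem}\label{thm:main}
The sequence $\{\rH^{\binom n2-1}(\Gamma_n;\bk)\}_{n\ge 0}$ has generation degree $\le 2$. That is, for all $2\le d\le n$, the map
\[
\Ind_{\GL_d(\F_3)}^{\GL_n(\F_3)}\rH^{\binom d2-1}(\Gamma_d;\bk)\to \rH^{\binom n2-1}(\Gamma_n;\bk)
\]
is surjective.
\end{theorem}

The codimension-one cohomology is zero for $n\le 1$ and is $\rH^0(\Gamma_2;\bk)=\bk$ for $n=2$. So the bound $2$ is optimal when $\bk\ne0$, and the theorem shows that $\rH^{\binom n2-1}(\Gamma_n;\bk)$ is a cyclic $\bk[\GL_n(\F_3)]$-module. We are not aware of an earlier improvement of the bound $4$. The proof has the following numerical consequence.

\begin{corollary}\label{cor:dim}
If $\bk$ is a field and $2\le d\le n$, then
\[
\dim_\bk \rH^{\binom n2-1}(\Gamma_n;\bk)\le
\frac{3^{\binom{n-d}{2}}\,|\GL_n(\F_3)|}{|\GL_d(\F_3)|\,|\GL_{n-d}(\F_3)|}\,
\dim_\bk \rH^{\binom d2-1}(\Gamma_d;\bk).
\]
For $d=2$, the right side equals $9^{n-2}\,3^{\binom{n-2}{2}}\,|\Gr_2(\F_3^n)|$.
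\end{corollary}

\begin{remark}
Taking $d=2$ and $n=4$ gives $\dim_\bk\rH^5(\Gamma_4;\bk)\le 31590$. The case $d=4$ then recovers \cite[Corollary~1.2]{MNP} with $31590$ in place of $227340$. For $\bk=\Q$, Br\"uck--Miller--Patzt--Sroka--Wilson \cite[Theorem~C]{BMPSW} proved the lower bound $3^{\binom{n-2}{2}}|\Gr_2(\F_3^n)|$, which differs from our upper bound by the factor $9^{n-2}$.
\end{remark}

\subsection{Relations in the Steinberg module}

The proof in \cite{MNP} has three steps. The first shows that the Steinberg modules of a field form a Koszul monoid (see also the corrigendum \cite{MNPcorr}). The second deduces bounds on the $\Tor$ groups of this monoid over an exterior algebra. The third transfers these bounds to $\Gamma_n$, using a spectral sequence and Bykovskii's presentation of $\St_n$ \cite{Byk}. Miller--Patzt--Wilson \cite{MPW} later found another proof of the first step.

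We keep two of the classical inputs of \cite{MNP}, Borel--Serre duality and Bykovskii's presentation, and replace these three steps by a direct argument. A class in $\rH_1(\Gamma_n;\St_n)$ is represented by a relation among apartments that cancels identically modulo $3$. The simplest example is a sum of four three-term relations whose reductions are the faces of a tetrahedron with vertex set $\mathbb P^1(\F_3)$. Call a vector \emph{small} if its last coordinate is $0$ or $\pm1$. Up to tetrahedra and the action of $\Gamma_n$, every relation involves only small vectors. The apartments of small vectors span a direct sum of copies of $\St_{n-1}$, so Shapiro's lemma reduces the problem to rank $n-1$.

Several of the ingredients are familiar. Computing Steinberg homology from a free module of apartments goes back to Lee--Szczarba \cite{LS}. Maazen \cite{Maa} and Church--Putman \cite{CP} measure vectors by their last coordinate in their connectivity arguments. The direct sum just mentioned is part of the decomposition of the Steinberg module under a parabolic subgroup, found in Reeder \cite{Ree} and used by Ash--Putman--Sam \cite{APS}; we prove the part that we need. The tetrahedron is the classical quotient of the Farey tessellation by $\Gamma_2$.

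\subsection*{Outline of the paper}

In \S\ref{sec:apartments}, we recall Bykovskii's presentation and construct the tetrahedron classes. In \S\ref{sec:small}, we prove three lemmas on small vectors. In \S\ref{sec:proof}, we combine them to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:dim}.

\section{Apartments and the Steinberg module}\label{sec:apartments}

In this section, we describe $\rH_1(\Gamma_n;\St_n)$ in terms of relations among apartments, and we write down the classes that will generate it. All modules are $\bk$-modules, and $N_G$ denotes the coinvariants of a $G$-module $N$.

\subsection{Bykovskii's presentation}

Let $X$ be a free abelian group of rank $n\ge1$. A {\bf frame} of $X$ is a set $\{\pm v_1,\dots,\pm v_n\}$ where $v_1,\dots,v_n$ is a basis. Let $A(X)$ be the module generated by symbols $[v_1,\dots,v_n]$ indexed by ordered bases, where changing the sign of a vector does not change the symbol and interchanging two vectors negates it. Thus $A(X)$ is free, with one basis element (determined up to sign) for each frame. Concatenation of symbols gives a product $A(X)\otimes A(Y)\to A(X\oplus Y)$, which we write as juxtaposition.

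The {\bf Steinberg module} $\St(X)$ is the top reduced homology of the Tits building of $X\otimes\Q$. It is therefore a submodule of the free module on the complete flags $W_1\subset\dots\subset W_n=X\otimes\Q$. Taking apartment classes gives a $\GL(X)$-equivariant map $\pi\colon A(X)\to\St(X)$,
\begin{equation}\label{eq:apartment}
\pi[v_1,\dots,v_n]=\sum_{\sigma\in S_n}\sgn(\sigma)\,
\bigl(\Q v_{\sigma(1)}\subset \Q v_{\sigma(1)}+\Q v_{\sigma(2)}\subset\cdots\bigr).
\end{equation}
We denote its kernel by $R(X)$. If $a,b$ are part of a basis and $c=\pm a\pm b$, put
\[
\rho(a,b,c)=[a,b]+[b,c]+[c,a].
\]
This is unchanged when $a,b,c$ are permuted cyclically.

\begin{theorem}[Bykovskii \cite{Byk}]\label{thm:byk}
The map $\pi$ is surjective. Its kernel $R(X)$ is spanned by the {\bf three-term relations} $\rho(a,b,c)[v_3,\dots,v_n]$, where $a,b,v_3,\dots,v_n$ is a basis of $X$ and $c=\pm a\pm b$.
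\end{theorem}

Surjectivity is due to Ash--Rudolph \cite{AR}, and other proofs of the theorem appear in \cite{CP,CRR}. The case of general $\bk$ follows from the case $\bk=\Z$ by tensoring, since the building is a wedge of top-dimensional spheres up to homotopy. By the theorem, concatenation descends to a product $\St(X)\otimes\St(Y)\to\St(X\oplus Y)$. We write $A_n$, $R_n$, $\St_n$ when $X=\Z^n$, and we regard $\Z^{n-1}$ as the span of $e_1,\dots,e_{n-1}$ in $\Z^n$.

\subsection{Reduction modulo 3}\label{subsec:mod3}

The group $\Gamma_n$ is the kernel of the reduction map $\GL_n(\Z)\to\GL_n(\F_3)$. This map is surjective, because $\GL_n(\F_3)$ is generated by elementary matrices and diagonal matrices with entries $\pm1$. We will use the following facts.
\begin{itemize}
\item[(F1)] Every basis of $\F_3^n$ lifts to a basis of $\Z^n$.
\item[(F2)] Two ordered bases of $\Z^n$ that are congruent modulo $3$ differ by an element of $\Gamma_n$.
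\item[(F3)] $\Gamma_n$ acts freely on the set of frames.
\end{itemize}
The first restates surjectivity and the second is clear. The third holds because the only signed permutation matrix congruent to the identity modulo $3$ is the identity.

Set $M_n=\rH_1(\Gamma_n;\St_n)$. By (F3), $A_n$ is a free $\bk[\Gamma_n]$-module. Hence $0\to R_n\to A_n\to\St_n\to0$ gives an exact sequence
\begin{equation}\label{eq:M}
0\to M_n\to (R_n)_{\Gamma_n}\to (A_n)_{\Gamma_n},
\end{equation}
and we regard $M_n$ as a submodule of $(R_n)_{\Gamma_n}$. The group $\GL_n(\Z)$ acts on this sequence through $\GL_n(\F_3)$. The {\bf stabilization map} $s\colon M_{n-1}\to M_n$ is induced by the inclusion $\Gamma_{n-1}\subset\Gamma_n$ and the map $\St_{n-1}\to\St_n$, $y\mapsto y[e_n]$. By naturality of the connecting homomorphism, $s$ takes the class of $r\in R_{n-1}$ to the class of $r[e_n]$.

As in \cite{MNP}, the actions and maps in Theorem~\ref{thm:main} are obtained from these by \eqref{eq:duality}. Changing $s$ by a sign, or twisting the action by the determinant, does not affect the span of the translates of a submodule. So the theorem is independent of such conventions.

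\subsection{The tetrahedron classes}

Let $n\ge2$, let $a,b,v_3,\dots,v_n$ be a basis of $\Z^n$, and put $c=-a-b$. Define
\begin{equation}\label{eq:tau}
\tau(a,b)=\rho(a,b,c)+\rho(b,a,a-b)+\rho(c,b,b-c)+\rho(a,c,c-a).
\end{equation}
In the Farey tessellation, this is a triangle together with its three neighbors.

\begin{lemma}\label{lem:tau}
The class of $\tau(a,b)[v_3,\dots,v_n]$ in $(R_n)_{\Gamma_n}$ lies in $M_n$.
\end{lemma}

\begin{proof}
By (F2), the image of a symbol in $(A_n)_{\Gamma_n}$ depends only on its vectors modulo $3$. Since $a+b+c=0$, the vectors $a-b$, $b-c$ and $c-a$ have a common reduction $w$ modulo $3$. The four terms of \eqref{eq:tau} thus reduce to
\begin{align*}
&[a,b]+[b,c]+[c,a], & &[b,a]+[a,w]+[w,b],\\
&[c,b]+[b,w]+[w,c], & &[a,c]+[c,w]+[w,a].
\end{align*}
These twelve symbols cancel in pairs, and the claim follows from \eqref{eq:M}.
\end{proof}

We call these elements of $M_n$ the {\bf tetrahedron classes} and denote their span by $T_n$. They are the $\GL_n(\Z)$-translates of the class $\tau_n$ of $\tau(e_1,e_2)[e_3,\dots,e_n]$, and $s(\tau_n)=\tau_{n+1}$. We set $T_1=0$. Then $T_n$ is stable under $\GL_n(\Z)$, and $s(T_{n-1})\subset T_n$ for all $n\ge2$.

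\section{Small vectors}\label{sec:small}

In this section, we compare \eqref{eq:M} with its analogue for small vectors. Fix $n\ge2$ and write $\Gamma$, $A$, $R$ for $\Gamma_n$, $A_n$, $R_n$. Let $f\colon\Z^n\to\Z$ be the last coordinate, and put
\[
H=\ker f=\Z^{n-1},\qquad E=f^{-1}(1),\qquad \Gamma'=\{\gamma\in\Gamma\mid f\circ\gamma=f\}.
\]
A vector $v$ is {\bf small} if $f(v)\in\{0,\pm1\}$, and a frame is small if all of its vectors are. Let $A'\subset A$ be the span of the symbols of small frames, and put $R'=R\cap A'$ and $S'=\pi(A')$. We have an exact sequence of $\Gamma'$-modules
\begin{equation}\label{eq:small}
0\to R'\to A'\to S'\to0.
\end{equation}
We treat its three terms in turn.

\subsection{Small apartments}

\begin{lemma}\label{lem:frames}
We have the following:
\begin{enumerate}
\item Every frame is carried to a small frame by some element of $\Gamma$.
\item The map $A'_{\Gamma'}\to A_\Gamma$ is injective.
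\end{enumerate}
\end{lemma}

\begin{proof}
Proof of Part (a). Order the frame and choose signs to get a basis $v_1,\dots,v_n$ with $f(v_1)\equiv1\pmod 3$. Choose $u\in E$ congruent to $v_1$, and for $i\ge2$ choose $\epsilon_i\in\{0,\pm1\}$ congruent to $f(v_i)$. The vectors $v_i-\epsilon_iu$ for $i\ge2$ reduce to a basis of $H/3H$. By (F1), this basis lifts to a basis $h_2,\dots,h_n$ of $H$. Then
\[
u,\ h_2+\epsilon_2u,\ \dots,\ h_n+\epsilon_nu
\]
is a basis of $\Z^n$ that consists of small vectors and is congruent to $v_1,\dots,v_n$. Now apply (F2).

Proof of Part (b). By (F3), the source is free on the $\Gamma'$-orbits of small frames and the target is free on the $\Gamma$-orbits of all frames. So it suffices to show that if $\gamma\in\Gamma$ carries one small frame to another, then $\gamma\in\Gamma'$. For each $v$ in the first frame, the integers $f(\gamma v)$ and $f(v)$ lie in $\{0,\pm1\}$ and are congruent modulo $3$. Hence they are equal, and $f\circ\gamma=f$.
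\end{proof}

\subsection{The span of the small apartments}

For $u\in E$, let $g_u\in\GL_n(\Z)$ be the identity on $H$ and send $e_n$ to $u$.

\begin{lemma}\label{lem:induced}
We have the following:
\begin{enumerate}
\item The map $\bigoplus_{u\in E}\St(H)\to S'$ given by $(y_u)\mapsto\sum_u y_u[u]$ is an isomorphism.
\item $\rH_i(\Gamma';S')$ is a direct sum of $3^{n-1}$ copies of $\rH_i(\Gamma_{n-1};\St_{n-1})$. The image of $\rH_1(\Gamma';S')\to M_n$ is contained in $\sum_{u\in E}g_u\,s(M_{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of Part (a). Given a small frame, choose signs so that each of its $n$ vectors lies in $H$ or in $E$. At least one lies in $E$. If exactly one does, then the others form a basis of $H$ and the apartment class is in the image. If two vectors $u,u'$ lie in $E$, then $u-u'\in H$. The three-term relation given by $\rho(u,u',u-u')$ then expresses the apartment class in terms of two small frames with fewer vectors in $E$. Surjectivity follows by induction.

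For injectivity, fix $u\in E$ and a complete flag $W_1\subset\dots\subset W_{n-1}$ of $H\otimes\Q$. By \eqref{eq:apartment}, a flag that begins with $\Q u$ cannot occur in $y_{u'}[u']$ for $u'\ne u$. The same formula shows that the coefficient of
\[
\Q u\subset\Q u+W_1\subset\dots\subset\Q u+W_{n-1}
\]
in $y_u[u]$ is $(-1)^{n-1}$ times the coefficient of $W_1\subset\dots\subset W_{n-1}$ in $y_u$. Thus the sum determines every $y_u$.

Proof of Part (b). The group $\Gamma'$ permutes the summands in Part (a) according to its action on $E$. It contains the maps $x\mapsto x+3f(x)h$ for $h\in H$, so its orbits on $E$ are the $3^{n-1}$ congruence classes modulo $3$. The stabilizer of $u$ is $g_u\Gamma_{n-1}g_u^{-1}$. By Shapiro's lemma, $\rH_i(\Gamma';S')$ is the sum of one copy of $\rH_i(\Gamma_{n-1};\St_{n-1})$ for each orbit representative $u$. For $i=1$, this copy maps to $M_n$ by the map induced by $\gamma\mapsto g_u\gamma g_u^{-1}$ and $y\mapsto y[u]=g_u(y[e_n])$, which is $g_u\circ s$.
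\end{proof}

\subsection{Small relations}

\begin{lemma}\label{lem:relations}
The module $R_\Gamma$ is the sum of $T_n$ and the image of $R'_{\Gamma'}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:byk}, it suffices to consider the class of a three-term relation $r=\rho(a,b,c)[v_3,\dots,v_n]$. There are two cases.

{\bf Case 1:} One of $f(a),f(b),f(c)$ is divisible by $3$. By cyclic symmetry, we may assume it is $f(a)$. By Lemma~\ref{lem:frames}(a), after applying an element of $\Gamma$ we may also assume that $a,b,v_3,\dots,v_n$ are small. Then $f(a)=0$, so $f(c)=\pm f(b)$ and $c$ is small as well. Hence $r\in R'$.

{\bf Case 2:} None of $f(a),f(b),f(c)$ is divisible by $3$. Change signs so that $a+b+c=0$. Three nonzero elements of $\F_3$ with sum zero are equal, so $f(a-b)$, $f(b-c)$ and $f(c-a)$ are divisible by $3$. Multiply \eqref{eq:tau} by $[v_3,\dots,v_n]$. The left side represents a tetrahedron class, the first term on the right is $r$, and the other three terms fall under Case 1.
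\end{proof}

\section{The codimension-one cohomology}\label{sec:proof}

In this section, we prove the results stated in the introduction. Both follow from the next theorem.

\begin{theorem}\label{thm:tetra}
For all $n\ge1$, we have $M_n=T_n$. In other words, $\rH_1(\Gamma_n;\St_n)$ is spanned by the tetrahedron classes.
\end{theorem}

\begin{proof}
We argue by induction on $n$. The group $\Gamma_1$ is trivial, so $M_1=0$. For $n\ge2$, the sequences \eqref{eq:small} and \eqref{eq:M} give a commutative diagram with exact rows:
\[
\begin{tikzcd}
 & \rH_1(\Gamma';S') \arrow[r] \arrow[d] & R'_{\Gamma'} \arrow[r] \arrow[d, "j"] & A'_{\Gamma'} \arrow[d, hook] \\
0 \arrow[r] & M_n \arrow[r] & R_\Gamma \arrow[r] & A_\Gamma .
\end{tikzcd}
\]
The right vertical map is injective by Lemma~\ref{lem:frames}(b).

Let $x\in M_n$. By Lemma~\ref{lem:relations}, we can write $x=t+j(x')$ with $t\in T_n$ and $x'\in R'_{\Gamma'}$. Since $x$ and $t$ both vanish in $A_\Gamma$, the element $x'$ vanishes in $A'_{\Gamma'}$. Therefore $x'$ comes from $\rH_1(\Gamma';S')$. By Lemma~\ref{lem:induced}(b) and induction,
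\[
j(x')\in\sum_{u\in E}g_u\,s(M_{n-1})=\sum_{u\in E}g_u\,s(T_{n-1})\subset T_n.
\]
Thus $x\in T_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:duality}, we must show that the $\GL_n(\F_3)$-translates of the image of $M_d$ span $M_n$ for $2\le d\le n$. This image contains $s^{n-d}(\tau_d)=\tau_n$, whose translates span $M_n$ by Theorem~\ref{thm:tetra}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
We first note that $\dim_\bk(\St_m)_{\Gamma_m}\le3^{\binom m2}$, as is known from \cite{LS}. This is clear for $m=1$. For $m\ge2$, apply \S\ref{sec:small} in rank $m$. The map $S'_{\Gamma'}\to(\St_m)_{\Gamma_m}$ is surjective by Lemma~\ref{lem:frames}(a), and its source is a sum of $3^{m-1}$ copies of $(\St_{m-1})_{\Gamma_{m-1}}$ by Lemma~\ref{lem:induced}(b). The bound follows by induction.

We may assume $d<n$. The cross product in homology, followed by concatenation, gives a map
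\[
M_d\otimes(\St_{n-d})_{\Gamma_{n-d}}\to M_n
\]
that is equivariant for $\GL_d(\F_3)\times\GL_{n-d}(\F_3)$. Its image has dimension at most $3^{\binom{n-d}{2}}\dim_\bk M_d$ and contains $\tau_n$. By Theorem~\ref{thm:tetra}, $M_n$ is the sum of the translates of this image, one for each coset of $\GL_d(\F_3)\times\GL_{n-d}(\F_3)$ in $\GL_n(\F_3)$. This proves the inequality. For $d=2$, we have $\dim_\bk M_2=1$, and the cosets correspond to pairs consisting of a plane in $\F_3^n$ and one of its $9^{n-2}$ complements.
\end{proof}

\begin{remark}
The argument rests on the fact that $\{0,\pm1\}$ is a complete set of residues modulo $3$. It does not apply as it stands to larger primes, and it does not reprove the Koszulness theorem of \cite{MNP}.
\end{remark}

\end{document}
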